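\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sequential Schr\"odinger means]{A short proof of the maximal estimate for sequential Schr\"odinger means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Ko, Koh and Lee showed that a local $L^2$ bound for $\sup_{0<t\le1}|e^{it(-\Delta)^{\alpha/2}}f|$ yields a bound for $\sup_n|e^{it_n(-\Delta)^{\alpha/2}}f|$, with an explicit regularity exponent, when $\{t_n\}\in\ell^{r,\infty}$. We give a short proof of their theorem for all $d\ge1$ and $\alpha>0$, including the endpoint. Spatial localization is carried out by Duhamel's formula and Plancherel's theorem, so that no kernel estimates or wave packets are needed. The frequencies are then summed by one application of Young's inequality.
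\end{abstract}

\maketitle

\section{Introduction}

For $\alpha>0$, the fractional Schr\"odinger means of a function $f$ on $\R^d$ are
\[
U_tf(x)=e^{it(-\Delta)^{\alpha/2}}f(x)=(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^\alpha)}\widehat f(\xi)\,d\xi .
\]
Carleson's problem asks for which $s$ every $f\in H^s(\R^d)$ satisfies $U_tf\to f$ almost everywhere as $t\to0$. When $\alpha=2$ and $d=1$, the answer is $s\ge1/4$, by Carleson \cite{Carl} and Dahlberg--Kenig \cite{DK}. When $\alpha=2$ and $d\ge2$, the critical exponent is $\frac d{2(d+1)}$, by Bourgain \cite{B}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}. Convergence at this exponent is the subject of the recent preprints \cite{O}.

\subsection*{Convergence along sequences}
Less regularity may suffice if $t$ is restricted to a sequence $t_n\to0$. This question was studied by Sj\"olin \cite{S}, Sj\"olin--Str\"omberg \cite{SS} and Dimou--Seeger \cite{DS}. For $d=1$, sharp results were obtained in \cite{DS} in terms of the spaces $\ell^{r,\infty}$, $0<r<\infty$, which consist of the sequences with
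\[
\sup_{\delta>0}\ \delta^r\,\#\{n:|t_n|\ge\delta\}<\infty .
\]
Higher dimensions were treated by Cho--Ko--Koh--Lee \cite{CKKL} and by Li--Wang--Yan \cite{LWY}. For $\alpha=2$, the critical exponent for this class of sequences is $\min\{\frac{dr}{(d+1)r+d},\frac d{2(d+1)}\}$; see \cite{LWY,CE} for the counterexamples.

\subsection*{Maximal estimates}
The main result of \cite{CKKL} passes from the estimate
\begin{equation}\label{cont}
\big\|\sup_{0<t\le1}|U_tf|\big\|_{L^2(B(0,1))}\le C\|f\|_{H^{s_*}}
\end{equation}
to its sequential counterpart. The purpose of this note is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.1]{CKKL}}]\label{main}
Let $d\ge1$, $\alpha>0$, $s_*>0$ and $0<r<\infty$, and assume \eqref{cont}. For every $\{t_n\}\in\ell^{r,\infty}$ we have
\begin{equation}\label{seq}
\big\|\sup_n|U_{t_n}f|\big\|_{L^2(B(0,1))}\le C\|f\|_{H^s}
\end{equation}
whenever
\begin{equation}\label{range}
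s\ge\min\Big\{\frac{r\alpha s_*}{r\min\{\alpha,1\}+2s_*},\ s_*\Big\}.
\end{equation}
\end{thm}

The second entry of the minimum is essentially the hypothesis. To reach the first, we use \eqref{cont} only through its consequence
\begin{equation}\label{hyp}
\big\|\sup_{0<t\le1}|U_tf|\big\|_{L^2(B(0,1))}\le CR^{s_*}\|f\|_2,
\qquad R\ge1,\quad \supp\widehat f\subset\B_R,
\end{equation}
where $\B_R=\{\xi:|\xi|\le R\}$. Throughout, we write
\begin{equation}\label{exps}
a=\min\{\alpha,1\},\qquad \kappa=\min\Big\{\frac{s_*}a,\,1\Big\},\qquad \sigma=\frac{r\alpha\kappa}{r+2\kappa}.
\end{equation}
The function $u\mapsto r\alpha u/(r+2u)$ is increasing, and its value at $u=s_*/a$ is the first entry in \eqref{range}. Hence $\sigma$ does not exceed that entry. Our argument gives the following global estimate (for $d=1$, compare \cite[Proposition 2.3]{DS}).

\begin{thm}\label{global}
Assume \eqref{hyp}, and let $\{t_n\}\in\ell^{r,\infty}$. Then, for $f\in H^\sigma$,
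\begin{equation}\label{glob}
\big\|\sup_n|U_{t_n}f-f|\big\|_{L^2(\R^d)}\le C\|f\|_{H^\sigma},
\end{equation}
and $U_{t_n}f\to f$ almost everywhere.
\end{thm}

\subsection*{Localization argument}
As in \cite{DS,CKKL,LWY}, we play a maximal estimate on short time intervals against the trivial bound obtained by counting the $t_n$. As in \cite{CKKL,LWY}, the short time estimate comes from rescaling the hypothesis and adding up over small balls. We simplify the two steps where the work lies.

The first is the summation over balls, an idea going back to Lee \cite{L}, Rogers \cite{R} and Cho--Lee--Vargas \cite{CLV}. In \cite{CKKL}, as in \cite{CRS}, the datum is split into a part near the ball and a part far from it, and the far part is controlled through the decay of an oscillatory kernel. In \cite{LWY}, wave packets are used, with an $\epsilon$-loss. We instead multiply the \emph{solution} by a bump function centered at $y$. Duhamel's formula expresses the product through free solutions, to which the hypothesis applies, and the integral over $y$ is computed by Plancherel's theorem. There is no far part to estimate. The symbol need not be smooth, so the frequency origin requires no separate treatment.

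The second is the summation over frequencies at the endpoint. The argument of \cite{DS} for $\alpha\neq1$, which \cite{CKKL} adapts, splits the frequencies into three ranges and estimates three different sums. We keep the blocks of times from \cite{DS}, but work with $U_tf-f$. Its short time bound is a pure power at all scales (Lemma \ref{short}), and the three sums become one convolution on $\mathbb Z$, as in the usual proofs of real interpolation.

These devices are familiar individually. Commuting a cutoff with the equation and applying Duhamel's formula is standard in the theory of Strichartz estimates (see, e.g., \cite{ST,BGT}), and square sums of $U_{t_n}f-f$ appear in \cite{S}. The contribution here is their use to shorten the proof of Theorem \ref{main}. No result from the papers cited is used in the proofs.

\subsection*{Extension to fractal measures}
The implication in Theorem \ref{main} was also established in \cite{CKKL} for fractal measures. Our proof carries over to that setting, as we check in Section \ref{sec:fractal}.

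\subsubsection*{Organization of the paper}
Section \ref{sec:short} contains the short time estimate. Theorems \ref{global} and \ref{main} are derived from it in Section \ref{sec:max}.

\subsubsection*{Notations}
We write $\|\cdot\|_2$ for the norm of $L^2(\R^d)$, and $A\lesssim B$ for $A\le CB$. Constants may depend on $d,\alpha,s_*,r$, the sequence $\{t_n\}$, and the constant in the hypothesis. If $f\in L^2$ and $\widehat f$ has compact support, then $U_tf(x)$ is smooth in $(x,t)$. For general $f\in L^2$, only countably many times are involved. It is enough to assume \eqref{cont} for Schwartz functions, since it then extends to both situations by approximation.

\section{Maximal estimates on short time intervals}\label{sec:short}

The aim of this section is the following estimate.

\begin{lem}\label{short}
Assume \eqref{hyp}. If $\delta,\lambda>0$ and $\supp\widehat f\subset\B_\lambda$, then
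\begin{equation}\label{shortest}
\big\|\sup_{|t|\le\delta}|U_tf-f|\big\|_2\lesssim(\delta\lambda^\alpha)^\kappa\|f\|_2 .
\end{equation}
\end{lem}

\subsection{Spatial localization}
We first show that the ball $B(0,1)$ in \eqref{hyp} can be replaced by $\R^d$ if time is suitably restricted.

\begin{lem}\label{loc}
Assume \eqref{hyp}. Let $R\ge1$ and $T=R^{a-\alpha}\le1$. If $\supp\widehat f\subset\B_R$, then
\[
\big\|\sup_{|t|\le T}|U_tf|\big\|_2\lesssim R^{s_*}\|f\|_2 .
\]
\end{lem}

\begin{proof}
Set $Mg=\sup_{|t|\le1}|U_tg|$. By \eqref{hyp}, translation invariance and the identity $U_{-t}g=\overline{U_t\bar g}$,
\begin{equation}\label{balls}
\|Mg\|_{L^2(B(y,1))}\lesssim R^{s_*}\|g\|_2,\qquad y\in\R^d,\quad\supp\widehat g\subset\B_{2R}.
\end{equation}
Fix a Schwartz function $\psi$ with $\supp\widehat\psi\subset\B_1$ and $\|\psi\|_{L^2(B(0,1))}=1$. Put $\psi_y=\psi(\cdot-y)$ and
\[
g_{y,\tau}=U_{-\tau}(\psi_y\,U_\tau f).
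\]
Then
\[
\widehat{g_{y,\tau}}(\xi)=(2\pi)^{-d}\int e^{-iy\cdot\eta}\,e^{i\tau(|\xi-\eta|^\alpha-|\xi|^\alpha)}\,\widehat\psi(\eta)\widehat f(\xi-\eta)\,d\eta .
\]
This function and its $\tau$-derivative are continuous in $(\xi,y,\tau)$ and vanish for $\xi\notin\B_{2R}$. On the support of the integrand we have
\begin{equation}\label{symbol}
\big||\xi-\eta|^\alpha-|\xi|^\alpha\big|\lesssim T^{-1}.
\end{equation}
Indeed, the left side is at most $|\eta|^\alpha\le1$ if $\alpha\le1$, and at most $\alpha(2R)^{\alpha-1}$ if $\alpha>1$. So Plancherel's theorem in $x$ and in $y$ gives, for $m=0,1$ and every $\tau$,
\begin{equation}\label{planch}
\begin{aligned}
\int\|\partial_\tau^mg_{y,\tau}\|_2^2\,dy
&=(2\pi)^{-2d}\iint\big||\xi-\eta|^\alpha-|\xi|^\alpha\big|^{2m}|\widehat\psi(\eta)\widehat f(\xi-\eta)|^2\,d\eta\,d\xi\\
&\lesssim T^{-2m}\|f\|_2^2 .
\end{aligned}
\end{equation}

By the fundamental theorem of calculus in $\tau$,
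\[
\psi_y\,U_tf=U_tg_{y,t}=U_tg_{y,0}+\int_0^tU_t(\partial_\tau g_{y,\tau})\,d\tau .
\]
Since $T\le1$, the function $F=\sup_{|t|\le T}|U_tf|$ therefore satisfies
\[
|\psi_y|F\le Mg_{y,0}+\int_{-T}^TM(\partial_\tau g_{y,\tau})\,d\tau ,
\]
and \eqref{balls} yields
\[
\|\psi_yF\|_{L^2(B(y,1))}\lesssim R^{s_*}\Big(\|g_{y,0}\|_2+\int_{-T}^T\|\partial_\tau g_{y,\tau}\|_2\,d\tau\Big).
\]
Now take the $L^2(dy)$ norm. On the left we get exactly $\|F\|_2$, by Fubini's theorem. On the right we get $O(R^{s_*}\|f\|_2)$, by Minkowski's inequality and \eqref{planch}.
\end{proof}

\subsection{Proof of Lemma \ref{short}}
By Plancherel's theorem,
\[
\big\|\sup_{|t|\le\delta}|U_tf-f|\big\|_2\le\int_{-\delta}^\delta\|\partial_tU_tf\|_2\,dt\le2\delta\lambda^\alpha\|f\|_2 .
\]
This proves \eqref{shortest} if $\delta\lambda^\alpha\le1$ or $\kappa=1$. Otherwise, $\kappa=s_*/a$ and $R:=(\delta\lambda^\alpha)^{1/a}>1$. Let $c=R/\lambda$ and $h=f(c\,\cdot)$. Then
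\[
\supp\widehat h\subset\B_R,\qquad (U_tf)(cx)=U_{t/c^\alpha}h(x),\qquad \delta/c^\alpha=R^{a-\alpha}.
\]
Applying Lemma \ref{loc} to $h$ and changing variables, we obtain
\[
\big\|\sup_{|t|\le\delta}|U_tf|\big\|_2\lesssim R^{s_*}\|f\|_2=(\delta\lambda^\alpha)^\kappa\|f\|_2 .
\]
Since $|U_tf-f|\le2\sup_{|t'|\le\delta}|U_{t'}f|$ for $|t|\le\delta$, \eqref{shortest} follows. \qed

\section{Maximal estimates along sequences}\label{sec:max}

\subsection{$L^2$ estimates}

\begin{proof}[Proof of Theorem \ref{global}]
For $j\in\mathbb Z$, let $\delta_j=2^{-2\sigma j/r}$ and
\[
\mathrm N_j=\{n:\delta_{j+1}<|t_n|\le\delta_j\},\qquad G_jf=\max_{n\in\mathrm N_j}|U_{t_n}f-f|,
\]
with $G_jf=0$ if $\mathrm N_j$ is empty. Since $\{t_n\}\in\ell^{r,\infty}$, we have $\#\mathrm N_j\lesssim2^{2\sigma j}$. Write $f=\sum_{k\in\mathbb Z}f_k$, where $\widehat{f_k}$ is the restriction of $\widehat f$ to $\{2^{k-1}<|\xi|\le2^k\}$, and set $b_k=2^{\sigma k}\|f_k\|_2$.

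Bounding the maximum by a square sum, we get
\begin{equation}\label{count}
\|G_jf_k\|_2\le2(\#\mathrm N_j)^{1/2}\|f_k\|_2\lesssim2^{\sigma(j-k)}b_k .
\end{equation}
On the other hand, \eqref{exps} says that $\alpha\kappa-\sigma=2\sigma\kappa/r$, so Lemma \ref{short} gives
\begin{equation}\label{small}
\|G_jf_k\|_2\lesssim(\delta_j2^{\alpha k})^\kappa\|f_k\|_2=2^{-\frac{2\sigma\kappa}r(j-k)}b_k .
\end{equation}
We use \eqref{count} for $j\le k$ and \eqref{small} for $j>k$. As $f\mapsto\|G_jf\|_2$ is a continuous seminorm on $L^2$, it follows that
\[
\|G_jf\|_2\lesssim\sum_k2^{-\epsilon|j-k|}b_k,\qquad\epsilon=\min\{\sigma,2\sigma\kappa/r\}>0 .
\]
By Young's inequality $\ell^1*\ell^2\subset\ell^2$,
\[
\int\sum_j(G_jf)^2\,dx\lesssim\sum_kb_k^2\lesssim\|f\|_{H^\sigma}^2 .
\]
Every $n$ with $t_n\ne0$ lies in some $\mathrm N_j$, so this implies \eqref{glob}. It also shows that $G_jf\to0$ almost everywhere as $j\to\infty$. Since $t_n\to0$, we conclude that $U_{t_n}f\to f$ almost everywhere.
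\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $s\ge s_*$, the times with $0<|t_n|\le1$ are covered by \eqref{cont} and the identity $U_{-t}f=\overline{U_t\bar f}$. The remaining times take finitely many values, and each $U_t$ is an isometry of $L^2$. This gives \eqref{seq}. If $s<s_*$, then \eqref{range} forces $s\ge\sigma$, and \eqref{seq} follows from \eqref{glob} since $|U_{t_n}f|\le|f|+|U_{t_n}f-f|$.
\end{proof}

\subsection{Fractal measures}\label{sec:fractal}
This subsection is not needed for Theorem \ref{main}. Let $0<\gamma\le d$ and $\beta=(d-\gamma)/2$. Denote by $\mathcal M_\gamma$ the class of positive Borel measures on $\R^d$ such that $\mu(B(x,\rho))\le\rho^\gamma$ for all $x$ and $\rho>0$. For $\mu\in\mathcal M_\gamma$ we have the standard inequality
\begin{equation}\label{bern}
\|g\|_{L^2(d\mu)}\lesssim\lambda^\beta\|g\|_2,\qquad\lambda>0,\quad\supp\widehat g\subset\B_\lambda .
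\end{equation}
To see this, take a Schwartz function $\Phi$ with $\widehat\Phi=1$ on $\B_1$, and let $\Phi_\lambda=\lambda^d\Phi(\lambda\,\cdot)$. Then $|g|^2=|g*\Phi_\lambda|^2\lesssim|g|^2*|\Phi_\lambda|$, while $\int|\Phi_\lambda(x-z)|\,d\mu(x)\lesssim\lambda^{d-\gamma}$ uniformly in $z$.

By \eqref{bern}, if $f\in H^{\beta+\sigma}$, the series $\sum_kU_tf_k$ converges in $L^2(d\mu)$. We take its sum as the definition of $U_tf$ (and of $f=U_0f$) $\mu$-almost everywhere. The following corresponds to \cite[Corollary 3.2]{CKKL}.

\begin{prop}\label{fractal}
Assume that
\[
\big\|\sup_{0<t\le1}|U_tf|\big\|_{L^2(B(0,1),d\mu)}\le CR^{\beta+s_*}\|f\|_2
\]
whenever $\mu\in\mathcal M_\gamma$, $R\ge1$ and $\supp\widehat f\subset\B_R$. If $\{t_n\}\in\ell^{r,\infty}$, then, uniformly in $\mu\in\mathcal M_\gamma$,
\[
\big\|\sup_n|U_{t_n}f-f|\big\|_{L^2(d\mu)}\lesssim\|f\|_{H^{\beta+\sigma}} .
\]
\end{prop}

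\begin{proof}
We repeat the argument, measuring all maximal functions in $L^2(d\mu)$. The class $\mathcal M_\gamma$ is translation invariant, and Fubini's theorem still gives
\[
\int\|\psi_yF\|_{L^2(B(y,1),d\mu)}^2\,dy=\|F\|_{L^2(d\mu)}^2 .
\]
Hence Lemma \ref{loc} holds with the constant $R^{\beta+s_*}$. Next, \eqref{shortest} holds with an additional factor $\lambda^\beta$. In the first case of its proof, this comes from \eqref{bern}. In the second, we apply Lemma \ref{loc} to $h$ and the measure $E\mapsto c^{-\gamma}\mu(cE)$, which belongs to $\mathcal M_\gamma$; the resulting constant is $c^{(\gamma-d)/2}R^{\beta+s_*}=\lambda^\beta R^{s_*}$. Together with \eqref{bern}, this gives \eqref{count} and \eqref{small} with $b_k$ replaced by $2^{\beta k}b_k$. Young's inequality finishes the proof as before.
\end{proof}

\end{document}
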